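\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Merg}{\mathcal{M}_{\mathrm{erg}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}

\begin{document}

\title[Ergodic measures of post-critical sets]{A short construction of minimal post-critical sets with prescribed ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

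\begin{abstract}
Cortez and Rivera-Letelier proved that every non-empty, compact, metrizable and totally disconnected space occurs as the space of ergodic measures of a minimal Cantor post-critical set of a logistic map.
We give a short proof of this theorem.
A single recursion on binary words produces a minimal subshift with the required ergodic measures, and the largest element of this subshift is the kneading sequence of the required map.
The only result on interval maps used in the proof is the classical realization of shift-maximal sequences in the logistic family.
\end{abstract}

\maketitle

\section{Introduction}
For $\lambda \in (0,4]$ consider the \textit{logistic map}
$$ f_\lambda : [0,1] \to [0,1], \qquad f_\lambda(t) = \lambda t(1-t). $$
Its \textit{post-critical set} is the $\omega$-limit set of the critical point~$\tfrac12$.
A continuous self-map of a compact space is \textit{minimal} when all of its forward orbits are dense.

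This note gives a short proof of the following theorem of M.~I.~Cortez and J.~Rivera-Letelier~\cite{CR10a}.

\begin{maintheorem}
For every non-empty, compact, metrizable and totally disconnected space~$\sE$ one can find $\lambda \in (0,4]$ with the following properties: the post-critical set~$K$ of~$f_\lambda$ is a Cantor set, $f_\lambda|_K$ is minimal, and the ergodic invariant probability measures of~$f_\lambda|_K$ form, in the weak$^*$ topology, a space homeomorphic to~$\sE$.
\end{maintheorem}

The original proof represents the post-critical set as a factor of a generalized odometer~\cite{BKS97}, and shows that the factor map is essentially injective by an analysis of the Hofbauer tower based on~\cite{Bru99}.
It then passes to a Bratteli--Vershik system~\cite{Bru03}, computes products of its transition matrices, and compares several inverse limits of simplices.

Two observations make all of these steps unnecessary.
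The first is that the coding by itineraries is automatically one-to-one outside a countable set.
As a result, the invariant measures of \emph{any} infinite minimal subshift on two symbols can be transferred to a post-critical set.
The second is that the ergodic measures of the full shift form a completely metrizable space.
So a rapidly converging tree of periodic measures has a copy of~$\sE$ as its set of limits, and these limits are ergodic without further argument.

\begin{remark}
In~\cite{CR10a} the theorem is supplemented by statements on other families of unimodal maps, on Lyapunov exponents and on equilibrium states.
These are deduced there from properties of the kneading map of the examples.
We check in Appendix~\ref{a:kneading} that our construction has the same properties, so the supplements are not lost.
\end{remark}

\subsection{Notes and references}
A minimal post-critical set with more than one ergodic measure was found by H.~Bruin~\cite[Theorem~4]{Bru03}.
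In~\cite{CR10b} Cortez and Rivera-Letelier extended the Main Theorem to all metrizable Choquet simplices, again using generalized odometers and Bratteli--Vershik systems, and relying on~\cite{CR10a} in finite dimension.
The corresponding result for subshifts is due to T.~Downarowicz~\cite{Dow91}.
Our proof of the Main Theorem uses none of these results.
As a by-product, it shows that the main theorem of~\cite{CR10b} follows directly from that of~\cite{Dow91}, see Remark~\ref{r:simplices}.

Several of our ingredients have earlier sources.
The recursion~\eqref{e:words} is an instance of the block structure of kneading sequences~\cite{Hof80,HK90}, and the kneading maps it produces are ``resonant'' in the sense of~\cite{CR10a}.
Thus the examples are of the same type as the original ones, and what is new is their analysis.
Long repetitions of words are the usual source of minimal subshifts that are not uniquely ergodic~\cite{Oxt52,Wil84}, and F.~Hofbauer and G.~Keller used them to control the statistics of critical orbits~\cite{HK90}.
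The combination of periodic approximation with the $G_\delta$ property of ergodic measures goes back at least to~\cite{Par61}.
Passing to the largest point of an invariant set is a standard device of kneading theory, most familiar for periodic orbits~\cite{CE80}.
Finally, the topological part of Proposition~\ref{p:coding} is essentially known, see~\cite{Alv15}, and our treatment of possible wandering intervals in its proof is close to an argument in~\cite[\S2.4]{CR10a}.

\subsection{Strategy and organization}
In~\S\ref{s:preliminaries} we fix notation and state the three textbook results on which the proof rests.
In~\S\ref{s:reduction} we transfer invariant measures from subshifts to post-critical sets (Theorem~\ref{t:transfer}).
This reduces the Main Theorem to its analog for subshifts (Theorem~\ref{t:subshift}), which we prove in~\S\ref{s:subshift}.
Appendix~\ref{a:kneading} is not needed for the Main Theorem.

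\section{Preliminaries}\label{s:preliminaries}
We collect here some standard material on invariant measures (\S\ref{ss:measures}), subshifts (\S\ref{ss:words}) and unimodal maps (\S\ref{ss:unimodal}).
We write $\NN = \{0,1,2,\ldots\}$.

\subsection{Invariant measures}\label{ss:measures}
A \textit{system} is a continuous self-map~$T$ of a non-empty compact metrizable space~$Y$.
Its invariant probability measures form a set~$\M(Y)$ that is convex, and compact and metrizable in the weak$^*$ topology.
The set~$\Merg(Y)$ of ergodic measures is the set of extreme points of~$\M(Y)$.
We use two facts about a compact, convex and metrizable subset~$C$ of a locally convex space.
\begin{enumerate}
\item[(F1)]
The extreme points of~$C$ form a $G_\delta$ subset of~$C$ \cite[Proposition~1.3]{Phe01}.
Hence their topology is induced by a complete metric~\cite[Theorem~3.11]{Kec95}.
\item[(F2)]
(Milman's theorem.)
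If~$C$ is the closed convex hull of a compact set~$F$, then every extreme point of~$C$ belongs to~$F$ \cite[Proposition~1.5]{Phe01}.
\end{enumerate}

Every system contains a minimal subsystem, and a factor of a minimal system is minimal.
If~$(Y,T)$ is minimal and~$Y$ is infinite, then for each~$y \in Y$ the points $y, T(y), T^2(y), \ldots$ are distinct.
In this case~$Y$ has no isolated point, because the orbit of~$T(y)$ is dense and misses~$y$.
Moreover, no $\mu \in \M(Y)$ has an atom, because $\mu(\{T^n(y)\}) \ge \mu(\{y\})$ for all~$n$.

\subsection{Words and subshifts}\label{ss:words}
Let~$\sigma$ be the shift map of $\Sigma = \{0,1\}^{\NN}$.
A \textit{subshift} is a non-empty closed set $X \subset \Sigma$ with $\sigma(X) \subset X$.
The orbit closure of a sequence~$z$ consists of the sequences all of whose prefixes occur in~$z$.
It is minimal if every prefix of~$z$ occurs in~$z$ with bounded gaps.

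For a non-empty word~$w$ in the letters $0$ and $1$, we denote by~$|w|$ its length, by~$[w]$ the set of sequences beginning with~$w$, and by~$\widehat{w}$ the word obtained by changing the last letter of~$w$.
The orbit of the periodic sequence $w^\infty = www\cdots$ carries a unique invariant probability measure.
This measure is ergodic, and its value on~$[v]$ is the frequency of the word~$v$ in~$w^\infty$.

\subsection{Unimodal maps and kneading sequences}\label{ss:unimodal}
By a \textit{unimodal map} with \textit{critical point} $c \in (0,1)$ we mean a continuous self-map~$f$ of~$[0,1]$ that vanishes at~$0$ and~$1$, increases strictly on $I_0 = [0,c]$ and decreases strictly on $I_1 = [c,1]$.
Its post-critical set is the $\omega$-limit set~$\omega(c)$.
When~$c$ is not periodic there is a unique $\kappa \in \Sigma$ such that $f^{n+1}(c) \in I_{\kappa_n}$ for all $n \in \NN$.
It is the \textit{kneading sequence} of~$f$.

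The \textit{parity-lexicographic order} on~$\Sigma$ is defined as follows: if~$n$ is the first index at which~$x$ and~$y$ differ, then $x \prec y$ when $y_0 + \cdots + y_n$ is odd.
It is the order induced by the continuous injective function
$$ x \mapsto \sum_{n \ge 0} 3^{-n} \bigl( (x_0 + \cdots + x_n) \bmod 2 \bigr), $$
so every subshift has a largest element.
The third fact we use is the classical theorem that the logistic family is ``full'', see \cite[\S III.1]{CE80} or \cite[\S12]{MT88}.
\begin{enumerate}
\item[(F3)]
Suppose that $\kappa \in \Sigma$ is not eventually periodic and that $\sigma^n(\kappa) \preceq \kappa$ for all $n \in \NN$.
Then for some $\lambda \in (0,4]$ the map~$f_\lambda$ has a non-periodic critical point and kneading sequence~$\kappa$.
\end{enumerate}

\section{Subshifts and post-critical sets}\label{s:reduction}
We split the Main Theorem into the following two independent statements.
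The first is proved in~\S\ref{s:subshift}, and the second in this section.

\begin{theoalph}\label{t:subshift}
For every non-empty closed set $\sE \subset \Sigma$ there is an infinite minimal subshift $X \subset \Sigma$ such that $\Merg(X)$ is homeomorphic to~$\sE$.
\end{theoalph}

\begin{theoalph}\label{t:transfer}
For every infinite minimal subshift $X \subset \Sigma$ there is $\lambda \in (0,4]$ such that the post-critical set~$K$ of~$f_\lambda$ is a Cantor set, $f_\lambda|_K$ is minimal, and~$\M(K)$ is affinely homeomorphic to~$\M(X)$.
\end{theoalph}

\begin{proof}[Proof of the Main Theorem given Theorems~\ref{t:subshift} and~\ref{t:transfer}]
A compact, metrizable and totally disconnected space is homeomorphic to a closed subset of~$\Sigma$.
Apply Theorem~\ref{t:subshift} and then Theorem~\ref{t:transfer}.
An affine homeomorphism preserves extreme points, so $\Merg(K)$ is homeomorphic to~$\Merg(X)$, and hence to~$\sE$.
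\end{proof}

Theorem~\ref{t:transfer} follows from a proposition that requires no smoothness.

\begin{proposition}\label{p:coding}
Let~$X$ be an infinite minimal subshift.
Let~$f$ be a unimodal map whose critical point~$c$ is not periodic and whose kneading sequence~$\kappa$ belongs to~$X$.
Then~$\omega(c)$ is a Cantor set on which~$f$ is minimal, and $\M(\omega(c))$ is affinely homeomorphic to~$\M(X)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:transfer} given Proposition~\ref{p:coding}]
Let~$\kappa$ be the largest element of~$X$.
Then $\sigma^n(\kappa) \preceq \kappa$ for all~$n$, and~$\kappa$ is not eventually periodic because~$X$ is infinite and minimal.
Apply the proposition to the logistic map given by~(F3).
\end{proof}

For the proposition we need the following standard lemma.

\begin{lemma}\label{l:factor}
Let $\pi : M \to Y$ be a factor map onto an infinite minimal system.
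If the set~$D$ of points of~$Y$ with more than one preimage is countable, then $\pi_* : \M(M) \to \M(Y)$ is an affine homeomorphism.
\end{lemma}
\begin{proof}
The map~$\pi_*$ is affine and continuous.
It is onto, as for any factor map: lift a given invariant measure to a probability measure on~$M$, and take an accumulation point of the averages of its iterates.
If $\mu \in \M(M)$, then~$\pi_*\mu$ has no atoms, so $\mu(\pi^{-1}(D)) = 0$.
For a closed set $A \subset M$ we have $A \subset \pi^{-1}(\pi(A)) \subset A \cup \pi^{-1}(D)$, and therefore $\mu(A) = \pi_*\mu(\pi(A))$.
Thus~$\pi_*$ is injective, and by compactness it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:coding}]
For $x \in X$ put
$$ J(x) = \{ t \in [0,1] \mid f^n(t) \in I_{x_n} \text{ for all } n \in \NN \}. $$
Since~$f$ is monotone on~$I_0$ and on~$I_1$, this set is a closed interval, possibly empty or reduced to a point.
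If $t \in J(x) \cap J(x')$ and $x_n \ne x_n'$, then $f^n(t) = c$.
For a given~$t$ this happens for at most one~$n$, because~$c$ is not periodic.
So every~$t$ lies in at most two of the sets~$J(x)$, and in at most one unless it belongs to the countable set $\bigcup_{n \ge 0} f^{-n}(c)$.
In particular the lengths of these intervals satisfy
\begin{equation}\label{e:lengths}
\sum_{x \in X} |J(x)| \le 1.
\end{equation}

The set $\{ (x,t) \in X \times [0,1] \mid t \in J(x) \}$ is compact, is mapped into itself by $\sigma \times f$, and contains $(\kappa, f(c))$.
Choose a minimal subsystem~$M$ of it, and let $\pi_1, \pi_2$ be the coordinate projections of~$M$.
Then $\pi_1(M) = X$ by minimality of~$X$, and~$f$ is minimal on $K = \pi_2(M)$.
The set~$K$ is infinite, because~$M$ is infinite and~$\pi_2$ is at most two-to-one.

\partn{1}
We show that $K = \omega(c)$.
Choose~$t$ with $(\kappa,t) \in M$.
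Both~$f^n(t)$ and~$f^{n+1}(c)$ belong to~$J(\sigma^n(\kappa))$.
The sequences~$\sigma^n(\kappa)$ are distinct, so~\eqref{e:lengths} gives $|f^n(t) - f^{n+1}(c)| \to 0$.
Hence $\omega(c) = \omega(t) = K$.

\partn{2}
By~\S\ref{ss:measures}, the set~$K$ has no isolated points and no periodic points.
Suppose that a connected component~$U$ of~$K$ is a non-trivial interval.
By minimality $f^n(U)$ meets~$U$ for some $n \ge 1$.
Then $f^n(U) \subset U$, so~$f^n$ has a fixed point in~$U$, a contradiction.
Thus~$K$ is a Cantor set.

\partn{3}
By~\eqref{e:lengths}, only countably many fibers of~$\pi_1$ have more than one point, and we saw above that the same holds for~$\pi_2$.
By Lemma~\ref{l:factor}, both~$\M(X)$ and~$\M(K)$ are affinely homeomorphic to~$\M(M)$.
\end{proof}

\begin{remark}\label{r:simplices}
Downarowicz proved that every non-empty metrizable Choquet simplex is affinely homeomorphic to the space of invariant probability measures of a minimal subshift of~$\{0,1\}^{\ZZ}$ \cite{Dow91}.
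Forgetting the negative coordinates gives a minimal subshift of~$\Sigma$ with the same simplex, and this subshift is infinite if the simplex has more than one point.
So Theorem~\ref{t:transfer}, together with the Main Theorem for a single point, realizes every such simplex on a minimal Cantor post-critical set of a logistic map.
This is the main theorem of~\cite{CR10b}.
\end{remark}

\section{Minimal subshifts with prescribed ergodic measures}\label{s:subshift}
We now prove Theorem~\ref{t:subshift}.
The subshift is defined in~\S\ref{ss:construction}, and its ergodic measures are determined in~\S\ref{ss:proof}.
Throughout the section we fix a non-empty closed set $\sE \subset \Sigma$ and, using~(F1), a complete metric~$d$ on~$\Merg(\Sigma)$ that induces the weak$^*$ topology.

\subsection{The subshift}\label{ss:construction}
List the finite prefixes of the elements of~$\sE$ as $p_0, p_1, p_2, \ldots$, by increasing length and lexicographically within each length, so that~$p_0$ is the empty word.
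We call~$|p_r|$ the \textit{level} of the index~$r$.
Each level contains a finite, non-zero number of indices, and $|p_r| \le r$.
For $r \ge 1$ let $a(r) < r$ be the index of the word obtained by deleting the last letter of~$p_r$.
Every prefix can be extended, so~$a$ takes every value in~$\NN$.

For integers $m_r \ge 1$ to be chosen below, define words~$u_r$ by
\begin{equation}\label{e:words}
u_0 = 1, \qquad u_r = u_{r-1} \, (\hu_{a(r)})^{m_r} \quad (r \ge 1),
\end{equation}
and let $\nu_r \in \Merg(\Sigma)$ be the measure carried by the orbit of~$(\hu_r)^\infty$.
Put $\varepsilon_0 = 1$, and $\varepsilon_r = d(\nu_r, \nu_{a(r)})$ for $r \ge 1$.

\begin{lemma}\label{l:choice}
The integers~$m_r$ can be chosen so that $0 < \varepsilon_r \le \varepsilon_{r-1}/4$ for every $r \ge 1$.
\end{lemma}
\begin{proof}
Suppose that $m_1, \ldots, m_{r-1}$ have been chosen, and write $a = a(r)$.
Then
$$ \hu_r = u_{r-1} \, (\hu_a)^{m_r - 1} \, u_a. $$
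As $m_r \to \infty$, the frequency of any given word in~$(\hu_r)^\infty$ tends to its frequency in~$(\hu_a)^\infty$.
So $\nu_r \to \nu_a$, and $\varepsilon_r \le \varepsilon_{r-1}/4$ when~$m_r$ is large.
The formula also shows that $\nu_r([u_a]) > 0$.
On the other hand $\nu_a([u_a]) = 0$: every word of length~$|u_a|$ occurring in~$(\hu_a)^\infty$ has the same number of~$1$'s as~$\hu_a$, and~$u_a$ does not.
Hence $\varepsilon_r > 0$.
\end{proof}

Fix such a choice.
Each~$u_r$ is a proper prefix of~$u_{r+1}$, so $|u_r| > r$ and there is a unique $z \in \Sigma$ that begins with all of these words.
Let~$X$ be the orbit closure of~$z$.
Since~$a$ takes every value, both~$u_r$ and~$\hu_r$ occur in~$z$ for every~$r$.

\begin{lemma}\label{l:blocks}
For each $n \in \NN$ the sequence~$z$ is a concatenation of words from the finite set
$$ \W_n = \{ u_r, \hu_r \mid r \text{ has level } n \}. $$
The subshift~$X$ is minimal and infinite.
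\end{lemma}
\begin{proof}
If a word~$w$ is a concatenation of words from~$\W_n$, then so is~$\widehat{w}$.
If~$r$ has level greater than~$n$, then $r-1$ and~$a(r)$ have level at least~$n$.
So by~\eqref{e:words} and induction, $u_r$ and~$\hu_r$ are such concatenations whenever~$r$ has level at least~$n$.
The first assertion follows by writing
$$ z = u_r \, (\hu_{a(r+1)})^{m_{r+1}} \, (\hu_{a(r+2)})^{m_{r+2}} \cdots, $$
with~$r$ the last index of level~$n$.

Every word in~$\W_n$ has length greater than~$n$, and therefore begins with the first~$n$ letters of~$z$.
So every prefix of~$z$ occurs in~$z$ with bounded gaps, and~$X$ is minimal.
If~$X$ were finite, then~$z$ would be periodic, and the last letter of a sufficiently long word occurring in~$z$ would be determined by its other letters.
This is impossible, since~$u_r$ and~$\hu_r$ both occur in~$z$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:subshift}}\label{ss:proof}
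We embed~$\sE$ in~$\Merg(\Sigma)$ in part~1, and show in parts~2 and~3 that the image is~$\Merg(X)$.

\partn{1}
Let $e \in \sE$, and let $r_0 < r_1 < \cdots$ be the indices of its prefixes.
Then $a(r_{j+1}) = r_j$, so $d(\nu_{r_{j+1}}, \nu_{r_j}) = \varepsilon_{r_{j+1}}$.
By Lemma~\ref{l:choice} we have $\sum_{s > r} \varepsilon_s \le \varepsilon_r/3$ for every~$r$.
As~$d$ is complete, the sequence $(\nu_{r_j})_{j \ge 0}$ converges to an \emph{ergodic} measure~$\mu_e$, and
\begin{equation}\label{e:close}
d(\nu_r, \mu_e) \le \varepsilon_r/3 \quad \text{whenever $p_r$ is a prefix of $e$}.
\end{equation}

Let $e, e' \in \sE$ be distinct, and let~$n$ be the least length at which their prefixes differ.
Call these prefixes~$p_r$ and~$p_s$, respectively, and assume without loss of generality that $r < s$.
Then $a(r) = a(s)$, so by~\eqref{e:close},
\begin{align*}
\bigl| d(\mu_e, \mu_{e'}) - d(\nu_r, \nu_{a(r)}) \bigr|
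& \le d(\mu_e, \nu_r) + d(\nu_{a(s)}, \nu_s) + d(\nu_s, \mu_{e'}) \\
& \le \tfrac13 \varepsilon_r + \tfrac43 \varepsilon_s
\le \tfrac23 \varepsilon_r.
\end{align*}
Since $d(\nu_r, \nu_{a(r)}) = \varepsilon_r$ and $0 < \varepsilon_r \le 4^{-n}$, this gives $0 < d(\mu_e, \mu_{e'}) \le 2 \cdot 4^{-n}$.
Thus $e \mapsto \mu_e$ is injective and continuous, and the set $F = \{ \mu_e \mid e \in \sE \}$ is compact and homeomorphic to~$\sE$.

\partn{2}
We show that $F \subset \Merg(X)$.
Let~$v$ be a word that does not occur in~$z$.
Then~$v$ does not occur in any~$\hu_r$, so each occurrence of~$v$ in~$(\hu_r)^\infty$ crosses the boundary between two copies of~$\hu_r$.
Hence $\nu_r([v]) \le |v|/|u_r|$, and in the limit $\mu_e([v]) = 0$ for every $e \in \sE$.
The countably many cylinders~$[v]$ of this kind cover $\Sigma \setminus X$, so $\mu_e(X) = 1$.

\partn{3}
To prove that $\Merg(X) \subset F$, it suffices by~(F2) to show that~$\M(X)$ is the closed convex hull of~$F$.
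Suppose that some $\mu \in \M(X)$ is not in this hull.
By the Hahn--Banach theorem, a continuous function $\varphi : \Sigma \to \RR$ strictly separates~$\mu$ from the hull.
After a uniform approximation we may assume that~$\varphi$ depends only on the first~$k$ coordinates, for some $k \ge 1$.
After adding a constant and rescaling we may also assume that
$$ \int \varphi \, d\mu > 0 \qquad \text{and} \qquad \int \varphi \, d\mu_e < -1 \quad \text{for all } e \in \sE. $$
The condition $\int \varphi \, d\nu < -1$ defines an open neighborhood of the compact set~$F$ in~$\Merg(\Sigma)$, and $d(\nu_r, F) \to 0$ by~\eqref{e:close}.
So we can fix an integer $n \ge 2k \|\varphi\|_\infty$ such that $\int \varphi \, d\nu_r < -1$ for every~$r$ of level~$n$.

Write $S_N \varphi = \sum_{j=0}^{N-1} \varphi \circ \sigma^j$.
Let~$r$ have level~$n$, put $\ell = |u_r| > n$, and let $y \in \Sigma$ begin with~$u_r$ or with~$\hu_r$.
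Then~$y$ and~$(\hu_r)^\infty$ have the same first $\ell - 1$ letters, so the sums $S_\ell \varphi(y)$ and $S_\ell \varphi((\hu_r)^\infty)$ differ in at most~$k$ terms.
Therefore
$$ S_\ell \varphi(y) \le \ell \int \varphi \, d\nu_r + 2k \|\varphi\|_\infty \le 0. $$

Now cut~$z$ into blocks from~$\W_n$, as in Lemma~\ref{l:blocks}, and let~$L$ be the largest length of a word in~$\W_n$.
We have just shown that the sum of $\varphi(\sigma^j(z))$ over the positions~$j$ of a block is at most~$0$.
Any finite interval of positions consists of whole blocks and at most~$2L$ other positions.
So for every~$N$ we have $S_N \varphi \le 2L \|\varphi\|_\infty$ on the orbit of~$z$, and by continuity on all of~$X$.
Integrating, we obtain
$$ N \int \varphi \, d\mu \le 2L \|\varphi\|_\infty \quad \text{for every } N \ge 1, $$
which contradicts $\int \varphi \, d\mu > 0$.

Thus $\Merg(X) = F$.
This completes the proof of Theorem~\ref{t:subshift}, and of the Main Theorem. \qed

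\appendix
\section{The kneading map of the examples}\label{a:kneading}
Here we show that the sequence~$z$ of~\S\ref{ss:construction} is itself a kneading sequence, and we identify its kneading map.
This connects our examples with the supplementary statements of~\cite{CR10a}.

Let $Q : \NN \to \NN$ satisfy $Q(0) = 0$, and $Q(k) \le k-1$ for $k \ge 1$.
Define words by $B_0 = 1$ and $B_k = B_{k-1} \widehat{B}_{Q(k)}$.
A unimodal map has \textit{kneading map}~$Q$ when its kneading sequence begins with all of the words~$B_k$.
If~$Q$ is non-decreasing, then it satisfies Hofbauer's admissibility condition, and so it is the kneading map of some member of each full family of unimodal maps, in particular of some logistic map; see~\cite{Hof80} and~\cite[Theorem~4]{HK90}.

\begin{proposition}\label{p:kneading}
For each space~$\sE$ as in the Main Theorem there is a non-decreasing kneading map~$Q$, tending to infinity, such that every unimodal map with kneading map~$Q$ satisfies the conclusions of the Main Theorem.
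If~$\sE$ has at least two points, then we can also require that $Q(k) \le k-2$ for all $k \ge 2$.
\end{proposition}
\begin{proof}
Embed~$\sE$ in~$\Sigma$ and keep the notation of~\S\ref{ss:construction}.
Put $q_0 = Q(0) = 0$, and for $r \ge 1$ put $q_r = m_1 + \cdots + m_r$ and
$$ Q(k) = q_{a(r)} \quad \text{for } q_{r-1} < k \le q_r. $$
By our ordering of the prefixes, the function~$a$ is non-decreasing.
It is also onto and satisfies $a(r) \le r-1$.
Hence~$Q$ is non-decreasing, tends to infinity, and satisfies $Q(k) \le k-1$ for $k \ge 1$.
By~\eqref{e:words} and induction we have $B_{q_r} = u_r$.
So a unimodal map with kneading map~$Q$ has kneading sequence $z \in X$, and Proposition~\ref{p:coding} applies to it.

If~$\sE$ has at least two points, first delete from its elements their longest common prefix.
Then $a(1) = a(2) = 0$.
As~$a$ is non-decreasing and onto, it follows that $a(r) \le r-2$ for $r \ge 2$, and hence that $Q(k) \le k-2$ for $k \ge 2$.
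\end{proof}

These are the properties of~$Q$ from which Cortez and Rivera-Letelier derive their supplementary statements, and we claim no simplification of those derivations.
The bound $Q(k) \le k-2$ rules out renormalization and gives the version for symmetric tent maps, the case of one point being covered by the Fibonacci map~\cite[\S3]{CR10a}.
For a logistic map~$f$ whose kneading map tends to infinity, an invariant probability measure has zero Lyapunov exponent exactly when it is carried by the post-critical set, and it is then an equilibrium state for~$-\log|f'|$; see~\cite[Appendix~A]{CR10a}, which builds on~\cite[Proposition~3.1]{Bru98} and~\cite[Lemma~3.10]{BK98}.
So the logistic maps given by Proposition~\ref{p:kneading} also satisfy the conclusions of~\cite[Corollary~1]{CR10a}.

\end{document}
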